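\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bk}{\mathbf k}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\DD}{\mathcal D^\dagger_{\mathscr P^N,\mathbb Q}}
\newcommand{\OO}{\mathcal O_{\mathscr P^N,\mathbb Q}}

\begin{document}

\title{Mahler expansions and the $p$-adic GKZ hypergeometric complex}
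\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Li, Wan and Zhang proved that on the non-degenerate locus the
$p$-adic GKZ hypergeometric complex has a single cohomology sheaf, and that this
sheaf is an overconvergent $F$-isocrystal. We give an elementary proof.
Every overconvergent function in the complex has a unique expansion in binomial
coefficients of the twisted derivations, and the cohomology can be read off from
this expansion. The argument rests on Kouchnirenko's regular sequence and on the valuation
of $m!$. It needs neither the finiteness of rigid cohomology nor over-holonomicity, and it is the same for all $p$.
Vanishing and overconvergence are obtained for every parameter in $\Z_p^n$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The $p$-adic GKZ hypergeometric complex}
Let $K$ be a finite extension of $\mathbb Q_p$ with ring of integers $R$ and residue field
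$\kappa=\mathbb F_q$. We normalize $|p|=p^{-1}$ and assume that $K$ contains a root $\pi$ of $\pi^{p-1}=-p$.
Fix an integral $(n\times N)$-matrix $A=(w_{ij})$ of rank $n$, with columns $\bw_1,\ldots,\bw_N$.
Write $\Delta$ for the convex hull of $0$ and the $\bw_j$, $\delta$ for the cone generated by the $\bw_j$, and put
$$M=\Z^n\cap\delta,\qquad d=n!\,\mathrm{vol}(\Delta),\qquad
F(\bx,\bt)=\sum_{j=1}^N x_j\bt^{\bw_j},\qquad F_i=t_i\frac{\partial F}{\partial t_i}.$$
We use multi-index notation, and $|\bv|$ is the sum of the usual absolute values of the entries of $\bv$.
Let $L^\dagger$ be the ring of series $\sum a_{\bv\bw}\bx^{\bv}\bt^{\bw}$
($\bv\in\Z^N_{\geq0}$, $\bw\in M$, $a_{\bv\bw}\in K$) with
$|a_{\bv\bw}|s^{|\bv|+|\bw|}\to0$ for some $s>1$. For $\gamma\in\Z_p^n$, the operators
$$D_i=t_i\frac{\partial}{\partial t_i}+\gamma_i+\pi F_i\quad(1\leq i\leq n),\qquad
\nabla_j=\frac{\partial}{\partial x_j}+\pi\bt^{\bw_j}\quad(1\leq j\leq N)$$
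commute with one another. For a module $P$ on which the $D_i$ act, let $C^\cdot(P)$ be their Koszul complex,
placed in degrees $0,\ldots,n$, so that $H^n(C^\cdot(P))=P/\sum_iD_iP$.
The \emph{$p$-adic GKZ hypergeometric complex} of Fu, Li, Wan and Zhang \cite{FLWZ} is $C^\cdot(L^\dagger)$,
with the connection given by the $\nabla_j$.

Dwork's series $\exp(\pi z-\pi z^q)$ and its inverse converge on a disc of radius $>1$
(see \cite[Theorem 4.1]{Mo}). So if $\pm(q-1)\gamma\in M$, then
$$\Theta=\bt^{(q-1)\gamma}\exp\big(\pi F(\bx^q,\bt^q)-\pi F(\bx,\bt)\big)$$
is a unit of $L^\dagger$. With $\Fr$ denoting the map $\bx\mapsto\bx^q$, the Frobenius morphism
$\varphi:\Fr^*C^\cdot(L^\dagger)\to C^\cdot(L^\dagger)$ is then given in degree $k$ by
\begin{equation}\label{frob}
\varphi(1\otimes f)=q^k\,\Theta\, f(\bx^q,\bt^q).
\end{equation}

\subsection{The associated $D^\dagger$-module}
Let $\mathscr P^N$ be the formal projective space over $R$, let $\DD(\infty)$ be Berthelot's sheaf of
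differential operators overconvergent along the hyperplane at infinity \cite{B1}, and let $D^\dagger$ be
its ring of global sections. Huyghe \cite[5.3.3]{Hu} shows that $D^\dagger$ is coherent and that
$\DD(\infty)\otimes_{D^\dagger}-$ is an equivalence between the two categories of coherent modules.
We let $\partial_j=\partial/\partial x_j$ act by $\nabla_j$. This makes
$$L=K[\bx][M]\qquad\text{and}\qquad H=L\Big/\sum_{i=1}^nD_iL$$
modules over the Weyl algebra $D^{\mathrm{alg}}=K[\bx][\partial_1,\ldots,\partial_N]$.
The following fact from \cite{FLWZ} is needed to state the theorem. It is reproved in Section 3.

\begin{proposition}\label{coherent}
$L$ is a finitely presented $D^{\mathrm{alg}}$-module, and
$C^\cdot(L^\dagger)\cong D^\dagger\otimes_{D^{\mathrm{alg}}}C^\cdot(L)$.
\end{proposition}

Hence $C^\cdot(\mathcal L^\dagger):=\DD(\infty)\otimes_{D^\dagger}C^\cdot(L^\dagger)$ is a complex of coherent
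$\DD(\infty)$-modules.

\subsection{The GKZ hypergeometric $F$-isocrystal}
A point $\bar{\mathbf a}$ of $\mathbb A^N_\kappa$ is \emph{non-degenerate} if, whenever $\tau$ is a face of $\Delta$ with $0\notin\tau$,
the Laurent polynomial $\sum_{\bw_j\in\tau}\bar a_j\bt^{\bw_j}$ has no critical point on the torus over an algebraic closure.
These points form an open set $U_0$. For a divisor $T\supset\infty$ of $\mathbb P^N_\kappa$, write
$({}^\dagger T)$ for the functor $\DD({}^\dagger T)\otimes_{\DD(\infty)}-$.
Isocrystals on $\mathbb P^N_\kappa\setminus T$ overconvergent along $T$ are regarded as
$\DD({}^\dagger T)$-modules by means of the specialization functor $\mathrm{sp}_*$.

\begin{theorem}\label{main}
Let $\gamma\in\Z_p^n$.

(i) $H^k(C^\cdot(\mathcal L^\dagger))|_{U_0}=0$ for $k\neq n$.

(ii) Let $T$ be any divisor containing $\mathbb P^N_\kappa\setminus U_0$. Then
$({}^\dagger T)H^n(C^\cdot(\mathcal L^\dagger))$ is an isocrystal of rank $d$ on
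$\mathbb P^N_\kappa\setminus T$, overconvergent along $T$.
If $\pm(q-1)\gamma\in M$, then $\varphi$ makes it an overconvergent $F$-isocrystal.
\end{theorem}

This contains the main theorem of \cite{FLWZ} (Theorem 0.15 of the arXiv version), which assumes that
$\pm(q-1)\gamma\in M$ and that either $\gamma=0$ or $0$ is interior to $\Delta$.
That paper also proves a trace formula, and over-holonomicity on the whole affine space.
These two statements are neither used nor reproved here.

\subsection{Earlier proofs}
The proof in \cite{FLWZ} identifies the fibers of the complex with rigid cohomology by means of a toric resolution, and
applies Berthelot's finiteness theorem. The non-degenerate fibers are computed from the results of Adolphson and Sperber \cite{AS}
by a Frobenius argument of Bourgeois \cite{Bo}, completed for $p=2$ by P.~Li \cite{Li}.
Theorems of Caro then give over-holonomicity and an isocrystal on a dense open set. A theorem of Ogus extends the isocrystal to $U_0$, and
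Caro's criterion \cite[2.2.12]{Ca} gives overconvergence.

Liu and Zhang \cite{LZ} have recently extended the $F$-isocrystal statement to all $\gamma\in\frac1{q-1}\Z^n$.
They also show, for every $\gamma\in\Z_p^n$, that the complex is concentrated in degree $n$ on the whole affine space, which contains (i).
Fu, X.~Li and Liu \cite{FLL} prove an analogue for reductive groups, with an upper bound for the rank,
using $\mathcal D$-modules of finite level and Caro's criterion.
For a single function, S.~Li and D.~Zhang \cite{LiZ} compare algebraic and rigid twisted cohomology by means of
the theorems of Robba and Christol--Mebkhout.

\subsection{The method}
Modulo the images of the $D_i$, one can lower the weight of a polynomial by $1$ at the cost of dividing by $\pi$.
This is the reduction used by Dwork and by Adolphson and Sperber \cite{Dw,AS}. Iterating it loses an exponential factor,
which is too much for series that barely overconverge. We use instead the integral operator $\binom{D_i}{m}$, with $m$ a power of $p$.
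It lowers the weight by $m$, and the cost is still a single division by $\pi$.
Taking $m$ proportional to the weight makes the total loss polynomial.
So the algebraic computation of the cohomology remains valid for overconvergent series, and the same estimate bounds
the Taylor series of the connection.

Several ingredients are borrowed. The algebraic input is Kouchnirenko's theorem \cite{Ko}, used as in \cite{AS,Ad}.
Viewing $L$ as a module over $K[D_1,\ldots,D_n]$ is the algebraic Mellin transform, cf.\ \cite{LoS}.
The use of binomial bases goes back to Mahler and Amice \cite{Am}.
Logarithmic bounds for the loss of precision in Monsky--Washnitzer cohomology are familiar from point counting \cite{Ke,CDV}.
The Frobenius morphism and its left inverse are Dwork's, in the form given in \cite{FLWZ}.
Our contribution is the estimate of Proposition \ref{estimate} and the expansion of Proposition \ref{expansion}, which take the place of
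the chain of theorems described above.

Section 1 proves the estimate. Section 2 deduces the expansion and constructs the $F$-isocrystal.
Section 3 translates the result into the language of arithmetic $\mathcal D$-modules. Only foundational results of that theory
are used, and they are stated where they are needed.

\section{The basic estimate}

In Sections 1 and 2 we fix a divisor $T\supset\mathbb P^N_\kappa\setminus U_0$, and put
$X=\mathbb P^N_\kappa\setminus T$.

\subsection{The weight filtration}
The \emph{weight} of $\bw\in M$ is
$$\omega(\bw)=\min\{r\geq0:\ \bw\in r\Delta\}
=\min\Big\{\sum_j\lambda_j:\ \bw=\sum_j\lambda_j\bw_j,\ \lambda_j\geq0\Big\}.$$
The function $\omega$ is subadditive, lies between two positive multiples of $|\bw|$, and takes values in
$\frac1\ell\Z$ for some integer $\ell\geq 1$. We have $\omega(\bw_j)\leq1$. Taking the integer parts of a minimizing family $(\lambda_j)$, we can write
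\begin{equation}\label{floor}
\bw=\bb+A\bv,\qquad \bb\in M,\quad \bv\in\Z^N_{\geq0},\quad \omega(\bb)\leq N,\quad
\omega(\bb)+|\bv|=\omega(\bw).
\end{equation}
For a ring $S$, let $S[M]_{\leq r}$ be the span of the monomials of weight $\leq r$, and let $\gr S[M]$ be the
associated graded ring. As an $S$-module we identify it with $S[M]$, using the monomial basis.
By (\ref{floor}), it is generated as an algebra by the finitely many monomials of weight $\leq N$.
If $S$ is an $R[\bx]$-algebra, let $\xi_i$ be the class of $F_i$ in degree $1$.

We use Kouchnirenko's theorem in the following form (\cite[\S2]{Ko}, \cite[\S2]{AS}).
\emph{If $\kappa'$ is the residue field of a closed point of $U_0$, then $\xi_1,\ldots,\xi_n$ is a regular sequence in
$\gr\kappa'[M]$, and the quotient has dimension $d$.} Thus if the monomials $\bt^{\bu_1},\ldots,\bt^{\bu_d}$ give a basis of the quotient,
the products $\xi^{\bk}\bt^{\bu_l}$ ($\bk\in\Z^n_{\geq0}$, $1\leq l\leq d$) form a basis of $\gr\kappa'[M]$.

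\begin{lemma}\label{family}
There is an $h\in R[\bx]$ with $X=\operatorname{Spec}\kappa[\bx,1/\bar h]$ such that, for $S=R[\bx,1/h]$, the following holds.
There is a graded $S$-submodule $W=\bigoplus_rW_r$ of $\gr S[M]$, projective of rank $d$, for which the map
$$\bigoplus_{\bk\in\Z^n_{\geq0}}W\to\gr S[M],\qquad (g_{\bk})\mapsto\sum_{\bk}\xi^{\bk}g_{\bk}$$
is bijective.
\end{lemma}

\begin{proof}
Let $a$ be a closed point of $X$, and choose the $\bu_l$ as above. By Nakayama's lemma in each degree, the
$\xi^{\bk}\bt^{\bu_l}$ form a basis over the local ring of $R[\bx]$ at $a$. Let $h_a\in R[\bx]$, with $h_a(a)\neq0$, be a common
denominator for the coordinates of $1$ and of the products $\bt^{\bb}\cdot\bt^{\bu_l}$ with $\omega(\bb)\leq N$.
The $R[\bx,1/h_a]$-span of the $\xi^{\bk}\bt^{\bu_l}$ contains $1$ and is stable under a set of algebra generators. So these elements
already form a basis over $R[\bx,1/h_a]$.

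By the Nullstellensatz, a positive power of an equation of $T\cap\mathbb A^N_\kappa$ lies in the ideal generated by the $\bar h_a$.
Lift this power to an element $h$ of the ideal generated by the $h_a$. Then the $h_a$ generate the unit ideal of $S$, so
$\gr S[M]/(\xi_1,\ldots,\xi_n)$ is projective of rank $d$. Let $W$ be the image of a graded section of the quotient map.
The map in the statement is surjective, by induction on the degree. In each degree its source and target are projective
of the same finite rank, as one sees by inverting $h_a$. So it is bijective.
\end{proof}

\subsection{}
Fix $h$, $S$ and $W$, and let a subscript $K$ denote $\otimes_RK$. Choose $\omega_0$ with $W\subset S[M]_{\leq\omega_0}$.
Lemma \ref{family} gives
\begin{equation}\label{span}
S[M]_{\leq r}=\sum_{|\bk|+r'\leq r}F_1^{k_1}\cdots F_n^{k_n}\,W_{r'}.
\end{equation}
Put
$$\binom{D_i}{m}=\frac{D_i(D_i-1)\cdots(D_i-m+1)}{m!},\qquad
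\binom D{\bk}=\binom{D_1}{k_1}\cdots\binom{D_n}{k_n}.$$
The $S_K$-linear operator $\binom D{\bk}$ raises weights by at most $|\bk|$, and it induces multiplication by
$\pi^{|\bk|}\xi^{\bk}/\bk!$ on $\gr S_K[M]$. So by Lemma \ref{family}, each $f\in S_K[M]$ is uniquely a finite sum
\begin{equation}\label{algebraic}
f=\sum_{\bk}\binom D{\bk}c_{\bk}(f),\qquad c_{\bk}(f)\in W_K.
\end{equation}
The maps $c_{\bk}$ are $S_K$-linear, and $c_{\bk}(\bt^{\bw})=0$ for $|\bk|>\omega(\bw)$.
In other words $S_K[M]=K[D_1,\ldots,D_n]\otimes_KW_K$. In particular $c_0$ induces an isomorphism
\begin{equation}\label{HW}
S_K\otimes_{K[\bx]}H\cong W_K.
\end{equation}

To bound the $c_{\bk}$ we use Legendre's formula, by which $(p-1)\,\mathrm{ord}_p(\pi^l/l!)$ is the sum of the digits of $l$ in base $p$.
It gives
\begin{equation}\label{legendre}
\frac1{pl}\leq\Big|\frac{\pi^l}{l!}\Big|\leq|\pi|\quad(l\geq1),\qquad\quad
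\Big|\frac{\pi^m}{m!}\Big|=|\pi|\quad(m=1,p,p^2,\ldots).
\end{equation}

\begin{lemma}\label{binomial}
For $\bu=(u_1,\ldots,u_n)\in M$ and $m\geq0$, we have
$$\binom{D_i}m\bt^{\bu}=\sum_{l=0}^m\frac{\pi^l}{l!}P_l\,\bt^{\bu},$$
where $P_l$ is a form of degree $l$ in $x_1\bt^{\bw_1},\ldots,x_N\bt^{\bw_N}$ with coefficients in $\Z_p$.
Moreover $P_0=\binom{u_i+\gamma_i}m$ and $P_m=F_i^m$.
\end{lemma}

\begin{proof}
In $L[[z]]$ we have
$$\sum_{m\geq0}z^m\binom{D_i}m\bt^{\bu}
=(1+z)^{u_i+\gamma_i}\exp\Big(\pi\sum_{j=1}^Nx_j\bt^{\bw_j}\big((1+z)^{w_{ij}}-1\big)\Big)\bt^{\bu},$$
because both sides solve $(1+z)\,\partial Y/\partial z=D_iY$ with $Y|_{z=0}=\bt^{\bu}$.
Expand the exponential, and note that $(1+z)^a\in\Z_p[[z]]$ for $a\in\Z_p$.
\end{proof}

Let $\Vert\cdot\Vert$ be the Gauss norm on $S_K$, whose unit ball is $S$. We say that an element of $S_K$ has \emph{degree} $\leq e$ if it is a
polynomial of degree $\leq e$ in $x_1,\ldots,x_N,1/h$. The norm and the degree of an element of $S_K[M]$ are the maxima of
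those of its coefficients.

\begin{proposition}\label{estimate}
There are constants $C,\mu,e$ such that for all $\bw\in M$ and all $\bk$:

(i) $\Vert c_{\bk}(\bt^{\bw})\Vert\leq C(1+\omega(\bw))^\mu$;

(ii) $c_{\bk}(\bt^{\bw})$ has degree $\leq e(1+\omega(\bw))$.
\end{proposition}

\begin{proof}
(i) Put $\nu(f)=\max_{\bk}\Vert c_{\bk}(f)\Vert$. This is an ultrametric norm on $S_K[M]$. The polynomial
$\binom zm\binom zk$ is integer-valued, so it is a $\Z$-linear combination of the $\binom zl$. Therefore
\begin{equation}\label{contract}
\nu\Big(\binom{D_i}mf\Big)\leq\nu(f).
\end{equation}
Choose $\mu>0$ with $(1-\frac1{2pn})^\mu\leq|\pi|$. Put $r_0=2\omega_0+n+1$, and let $C$ be the largest $\nu(\bt^{\bw})$
with $\omega(\bw)\leq r_0$. We prove by induction on $r\in\frac1\ell\Z_{\geq0}$ that
$$\nu(f)\leq C(1+r)^\mu\qquad\text{for all }f\in S[M]_{\leq r}.$$
This is clear for $r\leq r_0$. Let $r>r_0$, and choose $m\in\{1,p,p^2,\ldots\}$ with $nm<r-\omega_0\leq pnm$.
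Then $m\geq(1+r)/2pn$.

By (\ref{span}) and the induction hypothesis, we may assume that $f\in F_1^{k_1}\cdots F_n^{k_n}W_{r'}$ with $|\bk|+r'=r$ and $r'\leq\omega_0$.
Then $|\bk|>nm$. So $f=F_i^mg$ for some $i$ and some $g\in S[M]_{\leq r-m}$.
Apply Lemma \ref{binomial} to the monomials of $g$, and multiply by $m!/\pi^m$. For $0<l<m$, the factor
$\frac{m!}{\pi^m}\frac{\pi^l}{l!}$ lies in $R$ by (\ref{legendre}). Hence
$$f=\frac{m!}{\pi^m}\Big(\binom{D_i}mg-g'\Big)+g'',\qquad g'\in S[M]_{\leq r-m},\quad g''\in S[M]_{\leq r-1},$$
where $g'$ comes from $l=0$ and $g''$ from $0<l<m$. Now (\ref{legendre}), (\ref{contract}) and the induction hypothesis give
$$\nu(f)\leq C\max\big(|\pi|^{-1}(1+r-m)^\mu,\ r^\mu\big)\leq C(1+r)^\mu.$$

(ii) Let $e$ bound the degrees of all $c_{\bk}(\bt^{\bu})$ with $\omega(\bu)\leq\max(N,\omega_0+1)$.
We have $\bt^{\bw_j}D_i=(D_i-w_{ij})\bt^{\bw_j}$. So if $c_{\bk}(f)=\sum_{\omega(\bu)\leq\omega_0}a_{\bk\bu}\bt^{\bu}$, then
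$$\bt^{\bw_j}f=\sum_{\bk,\bu,\bk'}\binom{D-\bw_j}{\bk}\binom D{\bk'}\,a_{\bk\bu}\,c_{\bk'}(\bt^{\bu+\bw_j}).$$
Each product of two binomials here is a linear combination of the $\binom D{\bk''}$ with constant coefficients.
Thus multiplying $f$ by $\bt^{\bw_j}$ raises the largest degree of the $c_{\bk}(f)$ by at most $e$.
By (\ref{floor}), $\bt^{\bw}$ is obtained from a monomial of weight $\leq N$ by at most $\omega(\bw)$ such multiplications.
\end{proof}

\section{Mahler expansions and the $F$-isocrystal}

\subsection{Coefficient rings}\label{rings}
Let $\lambda>1$ range over $p^{\mathbb Q}$. We consider rings $B=\varinjlim_{\lambda\to1^+}B_\lambda$, where the
$(B_\lambda,\Vert\cdot\Vert_\lambda)$ are Banach algebras of one of the following two kinds.

(a) $B_\lambda$ is the ring of functions on the affinoid
$$V_\lambda=\{\bx:\ |x_1|,\ldots,|x_N|\leq\lambda,\ |h(\bx)|\geq\lambda^{-1}\},$$
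with the supremum norm. The $V_\lambda$ are cofinal among the strict neighborhoods of the tube of $X$.
In this case we write $B=S_K^\dagger$.

(b) $B_\lambda=B$ is a fixed Banach $K$-algebra, with a $K$-algebra homomorphism $S_K\to B$ that does not increase norms.
The main example is $B=\Gamma(V,\OO)$ for an affine open subset $V$ of $X$.

An element $a\in S_K$ of degree $\leq e'$ can be written $g/h^{e'}$ with $g\in K[\bx]$ of degree $\leq e'(1+\deg h)$.
So in both cases $\Vert a\Vert_\lambda\leq\lambda^{e'(2+\deg h)}\Vert a\Vert$.
By Proposition \ref{estimate}, for each $s>1$ there is therefore a constant $C_s$ such that
\begin{equation}\label{key}
\Vert c_{\bk}(\bt^{\bw})\Vert_\lambda\leq C_s\,s^{\omega(\bw)}\qquad\text{for all $\bk$ and $\bw$,}
\end{equation}
provided $\lambda$ is close enough to $1$ in terms of $s$. Here $B_\lambda\otimes_SW$ is a direct summand of
$B_\lambda[M]_{\leq\omega_0}$, and is normed by the maximum of the norms of the coefficients. Define
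\begin{align*}
L_B(\lambda,s)&=\Big\{\sum_{\bw\in M}a_{\bw}\bt^{\bw}:\ a_{\bw}\in B_\lambda,\
\Vert a_{\bw}\Vert_\lambda s^{\omega(\bw)}\to0\Big\},\\
Q_B(\lambda,s)&=\big\{(g_{\bk})_{\bk\in\Z^n_{\geq0}}:\ g_{\bk}\in B_\lambda\otimes_SW,\
\Vert g_{\bk}\Vert_\lambda s^{|\bk|}\to0\big\}.
\end{align*}
Each is a Banach space, normed by the maximum of the displayed quantities, and elements of finite support are dense in it.
Let $L_B^\dagger$ and $Q_B^\dagger$ be the direct limits as $\lambda,s\to1^+$.

\begin{proposition}\label{expansion}
The map $Q_B^\dagger\to L_B^\dagger$, $(g_{\bk})\mapsto\sum_{\bk}\binom D{\bk}g_{\bk}$, is well defined and bijective.
\end{proposition}

\begin{proof}
By Lemma \ref{binomial}, the operator $\binom D{\bk}$ has norm $\leq(\lambda s)^{|\bk|}$ on $L_B(\lambda,s)$.
So the formula defines a bounded map $Q_B(\lambda,\lambda s)\to L_B(\lambda,s)$.

Conversely, $c_{\bk}(\bt^{\bw})$ vanishes for $|\bk|>\omega(\bw)$, so (\ref{key}) gives
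$\Vert c_{\bk}(\bt^{\bw})\Vert_\lambda s^{|\bk|}\leq C_ss^{2\omega(\bw)}$ for $\lambda$ close to $1$.
Thus $\bt^{\bw}\mapsto(c_{\bk}(\bt^{\bw}))_{\bk}$ extends to a bounded $B_\lambda$-linear map $L_B(\lambda,s^2)\to Q_B(\lambda,s)$.

By (\ref{algebraic}), both composites agree with the transition maps of the direct systems on elements of finite support.
By density they agree with them everywhere.
\end{proof}

\begin{corollary}\label{cohomology}
We have $H^k(C^\cdot(L_B^\dagger))=0$ for $k\neq n$, and the natural map
$B\otimes_{K[\bx]}H\to H^n(C^\cdot(L_B^\dagger))$ is an isomorphism of projective $B$-modules of rank $d$.
\end{corollary}

\begin{proof}
Let $\be_1,\ldots,\be_n$ be the standard basis of $\Z^n$. Since $z\binom zk=k\binom zk+(k+1)\binom z{k+1}$, the operator $D_i$
acts on $Q_B^\dagger\cong L_B^\dagger$ by
$$(D_ig)_{\bk}=k_i\,(g_{\bk}+g_{\bk-\be_i}),$$
the right side being $0$ when $k_i=0$. If $D_ng=0$, then $g_{\bk+\be_n}=-g_{\bk}$ for all $\bk$. As $g_{\bk}\to0$, this forces $g=0$.
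If $g'\in Q_B^\dagger$ satisfies $g'_{\bk}=0$ whenever $k_n=0$, then $g'=D_ng$ with
$$g_{\bk}=\sum_{l\geq1}\frac{(-1)^{l-1}}{k_n+l}\,g'_{\bk+l\be_n}.$$
This family lies in $Q_B^\dagger$, because $|1/(k_n+l)|\leq k_n+l$ and we are free to decrease $s$.

So $D_n$ is injective, and its cokernel is the analogous space of families indexed by $\Z^{n-1}_{\geq0}$.
On this space $D_1,\ldots,D_{n-1}$ act by the same formula. By induction, $D_n,\ldots,D_1$ is a regular sequence on $Q_B^\dagger$,
and $g\mapsto g_0$ identifies the last quotient with $B\otimes_SW$.
Hence the Koszul complex has cohomology only in degree $n$, and we conclude by (\ref{HW}).
\end{proof}

\begin{remark}
Let $B$ be the residue field of a point of the tube of $X$. Then Corollary \ref{cohomology} computes the
non-degenerate fibers of the complex for all $p$, including $p=2$.
By Amice's theorem \cite{Am}, the Mahler series with exponentially decreasing coefficients are exactly the locally analytic functions.
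So Proposition \ref{expansion} says that $L_B^\dagger$ is free of rank $d$ over the ring of locally analytic functions $\Z_p^n\to B$,
the coordinate functions acting as $D_1,\ldots,D_n$.
\end{remark}

\subsection{}\label{criterion}
For the rest of this section let $B=S_K^\dagger$, and put
$$E_\lambda=B_\lambda\otimes_{K[\bx]}H,\qquad E=B\otimes_{K[\bx]}H=H^n(C^\cdot(L_B^\dagger)).$$
These are projective modules of rank $d$ with an integrable connection. Recall the description of overconvergent isocrystals
on a smooth affine scheme (\cite[2.2.13 and \S2.5]{B2}; see also \cite{LS}). The module $E$ defines an isocrystal on $X$ overconvergent along $T$
if, for each $\eta<1$, we have
\begin{equation}\label{taylor}
\Big\Vert\frac{\nabla^{\bv}}{\bv!}\epsilon\Big\Vert_\lambda\eta^{|\bv|}\to0\qquad(|\bv|\to\infty)
\end{equation}
for all $\lambda$ close enough to $1$ and all $\epsilon\in E_\lambda$.
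A Frobenius structure on this isocrystal is a horizontal isomorphism $\Fr^*E\to E$.

\begin{proposition}\label{isocrystal}
$E$ is an isocrystal on $X$ overconvergent along $T$. If $\pm(q-1)\gamma\in M$, then formula (\ref{frob}) with $k=n$
defines a Frobenius structure on $E$.
\end{proposition}

\begin{proof}
Given $\eta<1$, choose $s>1$ with $s\eta<1$. The classes $[\bt^{\bu}]$ with $\omega(\bu)\leq\omega_0$ generate $E_\lambda$, and
$$\frac{\nabla^{\bv}}{\bv!}[\bt^{\bu}]=\frac{\pi^{|\bv|}}{\bv!}[\bt^{\bu+A\bv}].$$
Under (\ref{HW}), the class $[\bt^{\bw}]$ corresponds to $c_0(\bt^{\bw})$. So by (\ref{key}), the right side has norm
$\leq C_ss^{\omega_0+|\bv|}$ for $\lambda$ close to $1$.
Moreover $V_\lambda$ contains the closed polydisc of radius $\lambda^{-2-\deg h}$ around each of its points. For $\lambda$ close to $1$,
Cauchy's inequality therefore gives $\Vert\partial^{\bv}a/\bv!\Vert_\lambda\leq s^{|\bv|}\Vert a\Vert_\lambda$ for all $a\in B_\lambda$.
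Now (\ref{taylor}) follows from the Leibniz rule.

Suppose that $\pm(q-1)\gamma\in M$. The polynomials $h(\bx^q)$ and $h^q$ have the same reduction, so
$\Fr^{-1}(V_{\lambda^q})=V_\lambda$ for $\lambda$ close to $1$. Hence $B_\lambda$ is free over $B_{\lambda^q}$ via $\Fr$, with basis
$\bx^{\bv}$ ($0\leq v_j<q$). So the map $a\otimes f\mapsto af(\bx^q,\bt)$ identifies $\Fr^*L_B^\dagger$ with $L_B^\dagger$.
The pulled-back operators become
$$D_i'=t_i\frac\partial{\partial t_i}+\gamma_i+\pi F_i(\bx^q,\bt),\qquad
\nabla_j'=\partial_j+q\pi x_j^{q-1}\bt^{\bw_j},$$
and $\Fr^*E=L_B^\dagger/\sum_iD_i'L_B^\dagger$. Define $B$-linear operators on $L_B^\dagger$ by
$$\Phi\Big(\sum a_{\bw}\bt^{\bw}\Big)=\sum a_{\bw}\bt^{q\bw},\qquad
\Psi\Big(\sum a_{\bw}\bt^{\bw}\Big)=\sum a_{q\bw}\bt^{\bw}.$$
Then $\varphi=q^n\Theta\Phi$, and $G=q^{-n}\Psi\Theta^{-1}$ satisfies $G\varphi=\mathrm{id}$. From
$$\Theta^{-1}D_i\Theta=t_i\frac\partial{\partial t_i}+q\gamma_i+q\pi F_i(\bx^q,\bt^q),\qquad
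\Theta^{-1}\nabla_j\Theta=\partial_j+q\pi x_j^{q-1}\bt^{q\bw_j}$$
we get $D_i\varphi=q\varphi D_i'$, $\nabla_j\varphi=\varphi\nabla_j'$ and $GD_i=qD_i'G$.
So $\varphi$ induces a horizontal map $\Fr^*E\to E$, and $G$ induces a left inverse of it.
A split injection between projective modules of the same finite rank is an isomorphism.
\end{proof}

\section{$D^\dagger$-modules}

\subsection{}
In this section $B$ is either $\Gamma(V,\OO)$ for an affine open $V\subset\mathbb A^N_\kappa$, with $B_\lambda=B$, or the ring
$K\langle\bx\rangle^\dagger$, with $B_\lambda$ the ring of functions on the closed polydisc of radius $\lambda$.
Define $L_B^\dagger$ as in \ref{rings}. In the second case it equals $L^\dagger$.
Let $D_B^\dagger$ be $\Gamma(V,\DD)$ in the first case and $D^\dagger$ in the second.
By \cite[2.4.4]{B1} and \cite{Hu}, $D_B^\dagger$ consists of the series $\sum a_{\bv}\partial^{\bv}/\bv!$ such that
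$a_{\bv}\in B_\lambda$ and $\Vert a_{\bv}\Vert_\lambda s^{|\bv|}\to0$ for some $\lambda,s>1$.
Put $y_j=\partial_j/\pi$. By (\ref{legendre}), $D_B^\dagger$ also consists of the series $\sum a_{\bv}\by^{\bv}$ subject to the same condition.

The operator
$$\frac{\nabla^{\bv}}{\bv!}=\sum_{\bv'+\bv''=\bv}\frac{\pi^{|\bv'|}}{\bv'!}\,\bt^{A\bv'}\,\frac{\partial^{\bv''}}{\bv''!}$$
has norm $\leq s^{|\bv|}$ on $L_B(\lambda,s)$. So substituting $\nabla$ for $\partial$ in an element of $D_B^\dagger$ gives a series that converges
in operator norm for $\lambda,s$ close to $1$. By the Leibniz rule, this makes $L_B^\dagger$ a left $D_B^\dagger$-module.
The $D_i$ are bounded, $B$-linear and commute with the $\nabla_j$, so they are $D_B^\dagger$-linear.
Note that $y_j\cdot\bt^{\bw}=\bt^{\bw+\bw_j}$. In particular $\Z[M]$ is a module over $\Z[\by]$.

\begin{lemma}\label{tensor}
The natural map $D_B^\dagger\otimes_{\Z[\by]}\Z[M]\to L_B^\dagger$ is bijective.
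\end{lemma}

\begin{proof}
Let $Y_0$ be the free $\Z[\by]$-module on symbols $\epsilon_{\bb}$ ($\bb\in M$, $\omega(\bb)\leq N$), graded by the degree in $\by$.
Define $\alpha:Y_0\to\Z[M]$ by $\by^{\bv}\epsilon_{\bb}\mapsto\bt^{\bb+A\bv}$.
By (\ref{floor}), $\alpha$ has an additive section $\alpha'$ that sends $\bt^{\bw}$ to a monomial of degree $\leq\omega(\bw)$.

Since $Y_0$ is noetherian, there are finitely many elements of $\ker\alpha$ whose leading forms generate the module
spanned by all leading forms of elements of $\ker\alpha$. They define a $\Z[\by]$-linear map $\beta:Y_1\to Y_0$, with $Y_1$ free of finite rank and
graded in the same way as $Y_0$. Subtracting leading forms one at a time, we see that an element of $\ker\alpha$ of degree $\leq r$
has a preimage under $\beta$ of degree $\leq r$. Apply this to $(1-\alpha'\alpha)(\by^{\bv}\epsilon_{\bb})$, which has degree $\leq|\bv|+N$.
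We get an additive map $\beta':Y_0\to Y_1$ with
$$\alpha\beta=0,\qquad\alpha\alpha'=1,\qquad\alpha'\alpha+\beta\beta'=1.$$
In the monomial bases, these four maps have integer matrices, and they raise the degree or weight by a bounded amount.
So for all $\lambda$ and $s$ they extend to bounded maps on series with coefficients in $B_\lambda$, and the three identities still hold.
Hence the sequence
$$D_B^\dagger\otimes_{\Z[\by]}Y_1\xrightarrow{\ \beta\ }D_B^\dagger\otimes_{\Z[\by]}Y_0\xrightarrow{\ \alpha\ }L_B^\dagger\to0$$
is exact. Since $\Z[M]$ is the cokernel of $Y_1\to Y_0$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{coherent}}
We have $L=D^{\mathrm{alg}}\otimes_{\Z[\by]}\Z[M]$, and this module is finitely presented because $\Z[M]$ is.
So Lemma \ref{tensor} says that $D_B^\dagger\otimes_{D^{\mathrm{alg}}}L\cong L_B^\dagger$.
As the $D_i$ are $D_B^\dagger$-linear, we get
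\begin{equation}\label{basechange}
D_B^\dagger\otimes_{D^{\mathrm{alg}}}C^\cdot(L)\cong C^\cdot(L_B^\dagger).
\end{equation}
The proposition is the case $B=K\langle\bx\rangle^\dagger$. \qed

\subsection{Proof of Theorem \ref{main}}
Let $T$ be a divisor containing $\mathbb P^N_\kappa\setminus U_0$, with complement $X$. By Proposition \ref{coherent},
$C^\cdot(\mathcal L^\dagger)=\DD(\infty)\otimes_{D^{\mathrm{alg}}}C^\cdot(L)$.
By (\ref{basechange}), the stalk of this complex at a point of $X$ is the direct limit of the complexes $C^\cdot(L_B^\dagger)$, where $B=\Gamma(V,\OO)$
and $V$ runs over the affine neighborhoods of the point in $X$. So Corollary \ref{cohomology} shows that
$H^k(C^\cdot(\mathcal L^\dagger))|_X=0$ for $k\neq n$, and that the natural map
$$\iota:\OO|_X\otimes_{K[\bx]}H\to H^n(C^\cdot(\mathcal L^\dagger))|_X$$
is an isomorphism. As $T$ varies, the sets $X$ cover $U_0$. This proves (i).

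For (ii) we use two basic facts about the coherent sheaf of rings $\DD({}^\dagger T)$.
\begin{itemize}
\item The image under $\mathrm{sp}_*$ of an isocrystal on $X$ overconvergent along $T$ is a coherent $\DD({}^\dagger T)$-module,
for an action extending the connection \cite[4.4.3--4.4.5]{B1}.
\item A coherent $\DD({}^\dagger T)$-module whose restriction to $X$ is zero is itself zero \cite[4.3.12]{B1}.
\end{itemize}
Let $E$ be the isocrystal of Proposition \ref{isocrystal}, so that
$\mathrm{sp}_*E=\OO({}^\dagger T)\otimes_{K[\bx]}H$.
The $D^{\mathrm{alg}}$-linear map $H\to\Gamma(\mathscr P^N,\mathrm{sp}_*E)$ extends to a morphism of coherent $\DD({}^\dagger T)$-modules
$$\rho:({}^\dagger T)H^n(C^\cdot(\mathcal L^\dagger))=\DD({}^\dagger T)\otimes_{D^{\mathrm{alg}}}H\longrightarrow\mathrm{sp}_*E.$$
On $X$ we have $\rho\iota=\mathrm{id}$, so $\rho|_X=\iota^{-1}$. The kernel and cokernel of $\rho$ are coherent and vanish on $X$.
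Hence $\rho$ is an isomorphism.

Finally, suppose that $\pm(q-1)\gamma\in M$. The isomorphism of Corollary \ref{cohomology} is compatible with the restriction maps
$S_K^\dagger\to\Gamma(V,\OO)$. So over $X$, the map $\rho$ sends the class of any $f\in L^\dagger$ to its class in $E$.
The morphism induced by $\varphi$ on the source of $\rho$, and the Frobenius structure of Proposition \ref{isocrystal} on its target, both send
the generators $1\otimes[\bt^{\bw}]$ to $[q^n\Theta\bt^{q\bw}]$. So they correspond under $\rho$ over $X$, and hence everywhere
by the second fact. This proves (ii). \qed

\end{document}
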